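\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\Kl}{\mathsf{K}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[$L$-spaces and the Whitehead link]{Floer homology, Turaev torsion and the generalized Seifert-Weber manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Seifert-Weber dodecahedral space is the member $M(5,2)$ of the family $M(n,k)$ of cyclic covers of $S^3$ branched over the Whitehead link. We determine, for all $n$ and $k$, whether $M(n,k)$ is an $L$-space. The $L$-spaces form two infinite families together with five sporadic manifolds, the largest of which are $M(7,2)$ and $M(8,3)$. The proof is topological and uses no computer calculations.
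\end{abstract}
\maketitle

For $0<k<n$, let $M(n,k)$ be the $\Z/n$-cover of $S^3$ branched over the Whitehead link in which one meridian is sent to $1$ and the other to $k$. These rational homology spheres were studied by Helling, Kim and Mennicke \cite{HKM} (see also \cite{MV}) as generalizations of the Seifert-Weber dodecahedral space $\SW=M(5,2)$ \cite{WS}. One has $M(n,k)\cong M(n,-k)$, and $M(n,k)\cong M(n,k^{-1})$ if $k$ is invertible modulo $n$.

\medskip
A rational homology sphere $Y$ is an \emph{$L$-space} if its reduced monopole Floer homology with integer coefficients vanishes. By \cite{KLT}, this is equivalent to $\dim\HF(Y)=|H_1(Y)|$ over every field. Lin and Lipnowski \cite{LL} proved that $\SW$ is an $L$-space by a computer-assisted estimate of the first eigenvalue on coexact $1$-forms, and later computed its Fr\o yshov invariants \cite{LL2}. We settle the question for the whole family.

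\begin{thm}\label{main}
The manifold $M(n,k)$ is an $L$-space if and only if either $n/\gcd(n,k)\leq 3$ or, up to replacing $k$ by $n-k$,
\[
(n,k)\in\{(4,1),\ (5,1),\ (5,2),\ (7,2),\ (7,3),\ (8,3)\}.
\]
\end{thm}

Since $M(7,2)\cong M(7,3)$, there are five sporadic manifolds. None of them carries a coorientable taut foliation \cite{KMOS}. For the usual cyclic branched covers $M(n,1)$, the theorem gives an $L$-space exactly when $n\leq5$. Earlier results on $L$-spaces among cyclic branched covers of two-bridge links, such as \cite{Pet} and \cite{IT}, concern covers with $k=\pm1$ and present them as double branched covers of $S^3$. No such description exists for $\SW$, see \cite{LL}.

\medskip
Let $N\subset M(n,k)$ be the exterior of the knot covering the component whose meridian is sent to $1$. Theorem \ref{main} follows from two statements.

\begin{claim}\label{positive}
The manifolds listed in Theorem \ref{main} satisfy $\dim\HF=|H_1|$ over every field.
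\end{claim}

\begin{claim}\label{negative}
Suppose that every coefficient of the Turaev torsion of $N$ is $0$ or $1$. If $\gcd(n,k)=1$, suppose the same for the exterior of the other branch curve. Then $(n,k)$ is listed in Theorem \ref{main}.
\end{claim}

\begin{proof}[Proof of Theorem \ref{main}]
Claim \ref{positive} gives one implication. If $M(n,k)$ is an $L$-space, then $N$ has infinitely many $L$-space fillings by Lemma \ref{free}(a) below. Rasmussen and Rasmussen \cite[Propositions 1.3 and 1.4]{RR} proved that if a manifold with torus boundary has two $L$-space fillings, then every coefficient of its Turaev torsion is $0$ or $1$. When $\gcd(n,k)=1$ this applies to both branch curves, and we conclude by Claim \ref{negative}.
\end{proof}

The proof of Claim \ref{positive} starts with a deletion-contraction argument, modeled on those of Ozsv\'ath and Szab\'o for alternating links \cite{OSd} and of Agol for chainmail links \cite{Ago}. We combine it with the familiar principle that a manifold with a non-separating sphere can be neglected in an exact triangle (compare \cite{BGW}, \cite{NV}). This is enough for $\SW$ and the infinite families. For $M(5,1)$ and $M(7,2)$ it only bounds the reduced homology, and we finish with a Floer-theoretic version of the multiplicity argument of \cite{LL}: by symmetry, any reduced homology would exceed the bound. For Claim \ref{negative}, we express the second term of the torsion through traces of Burau matrices of spherical braids. For related constraints on such braids, see \cite{Fix}.

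\begin{remark}
It is also shown in \cite{LL} that the Seiberg-Witten equations on $\SW$ have no irreducible solutions. Our method says nothing about that metric statement. We also do not construct the left-orders that the conjecture of \cite{BGW} predicts for the remaining $M(n,k)$.
\end{remark}

\noindent\textit{Plan of the paper.} In \S\ref{top} we place $M(n,k)$ in a family of surgeries on the three-torus, and in \S\ref{Lsp} we use it to prove Claim \ref{positive}. In \S\ref{trace} we derive the trace formula for the torsion, and in \S\ref{nonL} we prove Claim \ref{negative}.

\section{The topology of $M(n,k)$}\label{top}

\subsection{A surgery description.}
The exterior of the Borromean rings is the exterior in the three-torus of three disjoint circles parallel to the coordinate axes. The meridians of the rings correspond to parallel translates of these circles. The Whitehead link is obtained by $\pm1$ surgery on one ring. We lift this picture to the cover, ignoring the overall orientation, which plays no role.

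Put $d=\gcd(n,k)$ and $p=n/d$. The kernel of $\Z^2\to\Z/n$, $(i,h)\mapsto ki+h$, is spanned by $(p,0)$ and $(q,d)$ for some $q$ coprime to $p$. Let $\Sigma$ be the quotient of $\mathbb{R}^2$ by this lattice. It is tiled by $d$ rows of $p$ unit squares. The horizontal grid lines form circles $\alpha_0,\dots,\alpha_{d-1}$, and the vertical ones form a single circle $\beta$. In $\Sigma\times\mathbb{R}/\Z$, let $f_e$ be the fiber over the center of the square $e$, with the product framing and with meridian $\mu_e$.

Given weights $c_e\in\Z\cup\{\infty\}$, define $Y(c)$ by surgery
\begin{itemize}
\item on the curves $\alpha_h\times\{0\}$ and $\beta\times\{1/2\}$, framed by the horizontal tori;
\item on each $f_e$ with slope $\mu_e+c_ef_e$, meaning $f_e$ if $c_e=\infty$.
\end{itemize}
Then $M(n,k)=Y(1,\dots,1)$. Let $Y_0(c)$ be the manifold obtained by omitting the surgery on $\beta$, let $N(c)\subset Y_0(c)$ be the exterior of $\beta$, and let $\lambda$ be the meridian of $\beta$. Thus $N=N(1,\dots,1)$, and $\lambda$ is a lift of a longitude of the Whitehead link.

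A reflection of $\Sigma$ changes $q$ to $-q$, so we may assume $0<q\le p/2$. If $d=1$, exchanging the roles of $\alpha$ and $\beta$ changes $q$ to $q^{-1}$, so $M(p,k)$ is described by either of $q\equiv\pm k^{\pm1}$. In this case we label the squares by $j\in\Z/p$, with square $j$ lying between the vertical edges $j$ and $j+1$. Two squares are \emph{adjacent}, that is, share a side, if their labels differ by $\pm1$ or $\pm q$.

\subsection{Spheres and braids.}
Mark $p$ equally spaced points $1,\dots,p$ on the equator of $S^2$. Let $\rho$ be the rotation by one step. Let $\theta_j$ be the Dehn twist about a curve which meets the equator twice and encloses $1,\dots,j$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item[(a)] The manifold $Y_0(c)$ is the connected sum of $S^1\times S^2$ and one summand for each row. This summand is $L(C,1)$ if the weights in the row are finite with sum $C$, and is $\#^{r-1}S^1\times S^2$ if $r\geq1$ of them are infinite. The curve $\beta$ meets the sphere of the first summand in $p$ points of the same sign. If all weights in some row vanish, $Y(c)$ contains a non-separating sphere.
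\item[(b)] If every row has exactly one infinite weight, then $N(c)$ fibers over the circle, with fiber a $p$-holed sphere of boundary slope $\lambda$. The monodromy is $\rho^{\pm q}$ times a product of Dehn twists. If $d=1$ and $c_0=\infty$, it is $\rho^{\pm q}(\prod_{j\neq 0}\theta_j^{c_j})^{\pm1}$.
\item[(c)] If $d=1$ and there are $r$ infinite weights, two of which are on adjacent squares, then $Y(c)=\#^{r-1}S^1\times S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Surgery on a curve in a surface, with the surface framing, amounts to cutting along the surface, attaching a $2$-handle to each side, and regluing. Apply this to $\alpha_h\times\{0\}$ in the vertical torus $\alpha_h\times S^1$, which induces the same framing as the horizontal one. The torus becomes a sphere, which meets $\beta$ in $p$ points of its equator $\alpha_h\times\{1/2\}$. These spheres cut $Y_0(c)$ into $d$ pieces arranged in a cycle.

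Cap off a row $A$ by two discs $D_\pm$ to get $S^2$. If its weights vanish, the corresponding piece is $(A\times S^1)\cup(D_\pm\times[-\epsilon,\epsilon])$. This is $S^2\times S^1$ minus two balls, and the sphere $S^2\times\{0\}$ misses $\beta$. Finite weights turn $S^2\times S^1$ into $L(C,1)$. An infinite weight, say on square $0$, turns it into $S^3$, with an open book whose pages are the punctured spheres $S^2\times\{s\}$. The other fibers then form a zero-framed unlink. This proves (a).

In the last situation, the core of $A$ gives an arc in each page, and these arcs sweep out a sphere $S$ separating the two balls. The pages $s=0$ and $s=1/2$ together form another sphere. Its intersection with our piece is an annulus joining the two equators, which meets $S$ in one circle and contains the $p$ arcs of $\beta$ as spanning arcs. So we can identify the piece with $S^2\times I$ in such a way that this annulus is the equator times $I$, the arcs of $\beta$ are vertical, and $S$ is a level sphere. The fiber $f_j$ lies in $S$, is framed by $S$, and is the curve defining $\theta_j$. This proves (b).

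For (c), by symmetry we may assume $c_0=c_1=\infty$. Then $f_1$ is a zero-framed meridian of $\beta$, so the surgeries on $f_1$ and $\beta$ cancel, and (a) applies.
\end{proof}

If $b_1(Y_0(c))=1$, then $\lambda$ has order $p$ in $H_1(N(c))$ by (a). Therefore
\begin{equation}\label{order}
|H_1(Y(c))|=p^2\,|\mathrm{Tors}\,H_1(Y_0(c))|.
\end{equation}
In particular $|H_1(M(n,k))|=p^{d+2}$.

\subsection{Two squares.}\label{two}
Suppose that $d=1$ and only $c_0$ and $c_j$ are non-zero. Let $\Sigma'$ be $\Sigma$ with a disc removed from each of these two squares. Let $X$ be $\Sigma'\times[0,1/2]$ with $2$-handles attached along $\alpha\times\{0\}$ and $\beta\times\{1/2\}$. It is the exterior of a knot in a lens space of order $p$, whose meridian $\mu$ is parallel to $\mu_0$ and $\mu_j$. Cutting along the levels $0$ and $1/2$, as in the last proof, gives
\[
Y(c)=X\cup V\cup(-X).
\]
Here $V$ is Seifert fibered over the annulus, with fiber $\mu$ and invariants $1/c_0$ and $1/c_j$. If both invariants are zero, $Y(c)$ is the double of $X$.

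The group $\pi_1(X)$ has two generators $a,b$ and one relator, read along $\beta$. To find it, run through the vertical edges $1,1+q,1+2q,\dots$, writing $a$ for those in $\{1,\dots,j\}$ and $b$ for the others. Table \ref{pieces} lists the cases we need. In each of them $\pi_1(X)$ has an infinite cyclic normal subgroup, so $X$ is irreducible and Seifert fibered \cite[Chapter VI]{Jac}, and its base can be read from the presentation. We write $\Kl$ for the twisted $I$-bundle over the Klein bottle.

\begin{table}[ht]
\begin{tabular}{|c|l|l|}
\hline
$(p,q,j)$ & Relator & $X$\\ \hline\hline
$(4,1,2)$ & $a^2b^2$ & $\Kl$\\ \hline
$(8,3,2)$ & $z^2b^2$, where $z=ab^2$ & $\Kl$\\ \hline
$(8,3,4)$ & $az^2a^{-1}z^2$, where $z=ab$ & M\"obius base, one fiber of order $2$\\ \hline
$(5,1,2)$ & $a^2b^3$ & trefoil exterior\\ \hline
$(7,2,3)$ & $zb^{-2}z^2$, where $z=ab^2$ & trefoil exterior\\ \hline
\end{tabular}
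\medskip
\caption{The manifolds $X$.}\label{pieces}
\end{table}

\subsection{The homology of $N$.}\label{homology}
The two-bridge presentation of the group of the Whitehead link is $\langle x,y\mid [x,\ell]\rangle$, where $\ell=yxy^{-1}x^{-1}y^{-1}xyx^{-1}$ is the longitude commuting with the meridian $x$. The other longitude is obtained by exchanging $x$ and $y$. Lift this presentation to the cover, and collapse each of the $d$ solid tori attached along $x^p$ to its core. We find that $N$ is simple homotopy equivalent to a $2$-complex with vertices $v_h$ and loops $\ell_h$ for $h\in\Z/d$, edges $y_{h,i}$ from $v_h$ to $v_{h+1}$ for $i\in\Z/p$, and faces
\begin{equation}\label{faces}
y_{h,i}\,y_{h,i+1}^{-1}\,y_{h-1,i}^{-1}\,y_{h-1,i+1}=\ell_h,\qquad\text{where } y_{h+d,i}=y_{h,i-q}.
\end{equation}
Choose a maximal tree, so that the edges define elements of $H=H_1(N)$, which we write multiplicatively. Put $b_{h,i}=y_{h,i+1}/y_{h,i}$. The relations become $b_{h-1,i}=\ell_hb_{h,i}$. Hence $b_{h,i+1}/b_{h,i}$ does not depend on $h$, and, since $q$ is coprime to $p$, it does not depend on $i$ either. It is the class of the lifted longitude $\lambda$. With $b_h=b_{h,0}$ we get
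\begin{equation}\label{quadratic}
y_{h,i}=y_{h,0}\,b_h^i\,\lambda^{\binom i2},
\end{equation}
and the only remaining relations are $\lambda^p=1$ and $b_h^p\lambda^{\binom p2}=1$. In particular, the $b_h$ form a basis of $\mathrm{Tors}(H)/\langle\lambda\rangle=(\Z/p)^d$.

\section{Proof of Claim \ref{positive}}\label{Lsp}

\subsection{Exact triangles.}
Fix a coefficient field. For a rational homology sphere put $\ex(Y)=\dim\HF(Y)-|H_1(Y)|$. Each spin$^c$ structure contributes a non-negative even number to $\ex(Y)$.

A \emph{triad} consists of three fillings of a manifold with torus boundary along slopes at pairwise distance one. Their Floer homologies fit in an exact triangle, whose maps are signed sums of cobordism maps \cite{OSp}, \cite{OSt}. So for a triad of rational homology spheres,
\begin{equation}\label{additive}
|H_1(Y)|=|H_1(Y')|+|H_1(Y'')|\quad\Longrightarrow\quad \ex(Y)\leq\ex(Y')+\ex(Y'').
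\end{equation}

\begin{lemma}\label{action}
Let $(Y',Z,Y'')$ be a triad with $b_1(Z)>b_1(Y')$. Let $A$ be the action on $\HF(Z)$ of a primitive class in $H_1(Z)/\mathrm{Tors}$ proportional to the core of the filling. Then
\[
|\dim\HF(Y')-\dim\HF(Y'')|\leq\dim(\ker A/\im A).
\]
\end{lemma}

\begin{proof}
Let $F'$ and $F''$ be the maps into and out of $\HF(Z)$. The core bounds a disc in both cobordisms. By naturality of the action \cite{OSt}, $AF'=0$ and $F''A=0$, so
\begin{equation}\label{sandwich}
\im A\subset\ker F''=\im F'\subset\ker A.
\end{equation}
The difference of dimensions is $\pm(2\dim\im F'-\dim\HF(Z))$, and the bound follows.
\end{proof}

The right hand side vanishes if $Z$ is a connected sum of copies of $S^1\times S^2$ with a rational homology sphere. We use this in three ways.

\begin{lemma}\label{free}
\begin{enumerate}
\item[(a)] If $b_1(Y_0(c))=1$, all fillings of $N(c)$ at distance one from $\lambda$ have the same value of $\ex$. This value is zero if $N(c)$ fibers with monodromy $\rho^{\pm q}$.
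\item[(b)] If $d=1$ and exactly one square has infinite weight, then $\ex(Y(c))$ does not depend on the weights of the squares adjacent to it.
\item[(c)] If a rational homology sphere contains $\Kl$, then regluing $\Kl$ by a Dehn twist along its rational longitude $l$ does not change $\ex$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $|H_1|$ does not change, and we apply Lemma \ref{action}. In (a), $Z=Y_0(c)$. If the monodromy is $\rho^{\pm q}$, then $N(c)$ is Seifert fibered over a disc with two singular fibers. The fiber has distance one from $\lambda$, and filling along it gives a sum of two lens spaces. In (b), $Z=S^1\times S^2$ by Lemma \ref{structure}(c). In (c), the regluing is a surgery on a copy of $l$ in $\partial\Kl$, and $Z$ has the summand $\Kl(l)=S^1\times S^2$.
\end{proof}

\subsection{The infinite families and $\SW$.}\label{elimination}
Suppose first that $d=1$, and order the squares as $e_1,\dots,e_p$. Let $Y_i$ have weight $1$ on $e_i,\dots,e_p$ and weight $0$ elsewhere, and let $Y_i'$ be obtained from $Y_i$ by giving $e_i$ the weight $\infty$. Then $(Y_i,Y_{i+1},Y_i')$ is a triad. By \eqref{order} and \eqref{additive},
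\begin{equation}\label{chain}
\ex(Y_i)\leq \ex(Y_{i+1})+\ex(Y_i')\quad(i<p),\qquad \ex(Y_p)=\ex(Y_p').
\end{equation}
The last equality holds by Lemma \ref{action}, because $Y(0,\dots,0)$ contains a non-separating sphere. So $M(n,k)=Y_1$ is an $L$-space if all the $Y_i'$ are. For general $d$, we apply this to one row after another, and reduce to weights having exactly one $\infty$ in each row.

If $p\leq3$, every Dehn twist of the sphere with $p$ marked points is trivial. Lemmas \ref{structure}(b) and \ref{free}(a) then show that $M(n,k)$ is an $L$-space.

For $\SW$ we have $(p,q)=(5,2)$, and any two squares are adjacent. By Lemma \ref{free}(b) we may set all the finite weights of $Y_i'$ to zero. The result is an $L$-space by Lemma \ref{free}(a), and hence so is $\SW$.

\subsection{Some graph manifolds.}
Write $S(x_1,\dots,x_r)$ and $D(x_1,x_2)$ for the Seifert manifolds over the sphere and the disc with unnormalized invariants $x_i$. We use the following case of the classification of Seifert $L$-spaces (\cite{LS}, see also \cite[Section 5]{RR}). Let $r\geq3$ and $1>x_1\geq\dots\geq x_r>0$. A rational homology sphere $S(-1,x_1,\dots,x_r)$ is an $L$-space unless there are integers $0<a<b$ with
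\begin{equation}\label{LS}
x_1<a/b,\qquad x_2<(b-a)/b,\qquad x_3<1/b.
\end{equation}
Recall that $\Kl=D(1/2,-1/2)$, where the boundary of the section is the rational longitude $l$. By Lemma \ref{free}(c), we may take the fiber $v$ of this fibration to be any slope at distance one from $l$.

\begin{lemma}\label{graph}
In the notation of \S\ref{two}, $Y(c)$ is an $L$-space in the following cases:
\begin{enumerate}
\item[(a)] $(p,q,j)=(4,1,2)$ or $(8,3,4)$, and $(c_0,c_j)=(\infty,1)$;
\item[(b)] $(p,q,j)=(8,3,2)$ and $(c_0,c_j)=(\infty,2)$;
\item[(c)] $(p,q,j)=(5,1,2)$ or $(7,2,3)$, and $(c_0,c_j)=(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $p=4$ we have a union of two copies of $\Kl$ with $|H_1|=16$, so their longitudes have distance one. Take both fibers to be the sum of the longitudes. We get $\pm S(-1,\frac12,\frac12,\frac12,\frac12)$, for which \eqref{LS} has no solution. For $p=8$ we have $|H_1|=64$, so the fibers of $X$ and $-X$, which are their rational longitudes, again have distance one. Replacing the invariant $1/2$ of each singular fiber by $0$ or $1$ gives four manifolds of the previous kind, and \eqref{additive} applies.

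(b) Filling $X=\Kl$ along $\mu$ gives homology of order $8$, so $\mu$ has distance two from $l$. We may thus assume $\mu=2v+l$. Replacing the invariant $1/2$ of $\Kl$ by $0$ or $1$ gives solid tori with meridians $2l+v=2\mu-3v$ and $2l-v=2\mu-5v$. Doing so in both $X$ and $-X$, we obtain the four manifolds $S(1/2,x,-x')$ with $x,x'\in\{2/3,2/5\}$. Their Euler numbers have the same sign, and the orders of their homologies add up as $9+25+23+7=64$. Their normalized invariants are at least $1/3$ and include $1/2$, so \eqref{LS} has no solution. Now apply \eqref{additive}.

(c) Since $\mu$ is a lens space slope of order $5$ or $7$, we have $X=\pm D(1/2,a/b)$ with section $\mu$, where $a/b=1/3$ or $2/3$. Allow arbitrary invariants $a/b$ in $X$ and $a'/b'$ in $-X$, both in $[0,1]$. The resulting manifold has homology of order
\[
(b+2a)(b'+2a')\Big(2+\frac{2b}{b+2a}-\frac{2b'}{b'+2a'}\Big).
\]
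This is positive, and is linear in each of $(a,b)$ and $(a',b')$. If both invariants are $0$ or $1$, we have a lens space. Induction on Farey sums, using \eqref{additive}, finishes the proof.
\end{proof}

For $M(4,1)$, the only square not adjacent to $0$ is $2$. So $M(4,1)$ is an $L$-space by \eqref{chain} and Lemmas \ref{free} and \ref{graph}(a).

\subsection{The manifold $M(8,3)$.}
Two squares are now adjacent exactly when their labels have opposite parity. Order the squares as $0,4,2,6,1,5,3,7$. After a translation and Lemma \ref{free}(b), each $Y_i'$ has $c_0=\infty$, weight $1$ on one of the sets $\emptyset$, $\{4\}$, $\{2,6\}$, $\{2,4,6\}$, and weight $0$ elsewhere. The first two cases have been treated. The weights below are symmetric under $j\mapsto-j$, so reflections of the sphere allow us to take both signs in Lemma \ref{structure}(b) positive.

Consider $\{2,6\}$. Let $\eta_i$ be the twist about the pair of points $\{i,i+1\}$, so that the monodromy is $\rho^3\eta_1\eta_7$. Since $\eta_1$ commutes with $\eta_7$ and $\eta_4$, it is conjugate to $\rho^3\eta_1\eta_4$, and then to $\rho^3\eta_1^2=\rho^3\theta_2^2$. We conclude by Lemmas \ref{free}(a) and \ref{graph}(b).

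For $\{2,4,6\}$, use Lemma \ref{free}(b) to give all odd squares the weight $-1$. The monodromy becomes $g=\rho^3J$, where
\[
J=(\theta_2\theta_1^{-1})(\theta_4\theta_3^{-1})(\theta_6\theta_5^{-1})(\theta_8\theta_7^{-1}),\qquad\theta_8=1.
\]
The braid $J$ pushes the four even points along disjoint nested loops. They travel through the northern hemisphere to the gap between $8$ and $1$, and return through the southern hemisphere. Let $C$ be the boundary of a neighborhood of the meridians joining the even points to the north pole. Then $J(C)$ is the corresponding curve for the south pole. Hence $g$ preserves $C$ and exchanges its two sides. It follows that $N(c)=\Kl\cup E$, where $C$ is the rational longitude of $\Kl$, and $E$ is the mapping torus of $g^2$ on the side of $C$ containing the odd points.

To compute this return map, collapse the other side of $C$ to a point $*$ at the pole it contains. Equivalently, forget all but one of the marked points on that side. The braid $J$ is trivial both on $\{1,3,5,7,8\}$ and on $\{1,2,4,6,8\}$. So during the first application of $J$, the point $*$ descends along the meridian through $8$. During the second it ascends along the meridian through $1$, which before the rotation was the meridian through $6$. Thus $*$ makes one loop around the point $7$. The return map is therefore a quarter turn composed with a Dehn twist, of some sign, about three of the four points.

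In a standard basis of the free group, such a map is given by $x_i\mapsto x_{i+1}$ for $i\leq3$ and $x_4\mapsto Q^{-\varepsilon}x_1Q^{\varepsilon}$, where $Q=x_2x_3x_4$ and $\varepsilon=\pm1$. We treat both signs. Let $t$ be the stable letter and $s=t^{-1}x_1$, so that $Q=s^3t^3$. Then
\[
\pi_1(E)=\langle s,t\mid [x_1,t^4Q^{-\varepsilon}]\rangle,\qquad \lambda=x_1,\qquad C=x_1Q=ts^4t^3.
\]
The slope $t^4Q^{-\varepsilon}$ has distance one from $\lambda$. Let $E'$ be the corresponding filling of $E$. By Lemma \ref{free}(a), it suffices to show that $\Kl\cup E'$ is an $L$-space.

If $\varepsilon=1$, then $\pi_1(E')=\Z$ and $E'$ is a solid torus. The rational homology sphere $\Kl\cup E'$ is then spherical or $\mathbb{RP}^3\#\mathbb{RP}^3$, and is an $L$-space. If $\varepsilon=-1$, then $\pi_1(E')=\langle s,t\mid t^7s^3\rangle$, so $E'$ is Seifert fibered over the disc with singular fibers of orders $3$ and $7$. Killing $C$ gives $s=t^3$ and $t^{16}=1$. Hence $C$ bounds a section, for which $E'=\pm D(1/3,3/7)$. By Lemma \ref{free}(c) we may match the fibers of $\Kl$ and $E'$. We obtain $\pm S(-1,\frac12,\frac12,\frac37,\frac13)$, for which \eqref{LS} has no solution. Therefore $M(8,3)$ is an $L$-space.

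\subsection{The manifolds $M(5,1)$ and $M(7,2)$.}
Let $(p,q)=(5,1)$ or $(7,2)$, and $Y=M(p,q)$. The projection to $H_1(\Sigma)/\langle\alpha,\beta\rangle=\Z/p$ vanishes on the boundary tori of all our surgery curves. It therefore defines a class $\varphi\in H^1(Y(c);\Z/p)$, which extends over all cobordisms that change a weight. Put
\[
u(\mathfrak{s})=\langle\varphi\cup c_1(\mathfrak{s}),[Y(c)]\rangle\in\Z/p.
\]
The exact triangles split according to $u$. Since $p$ is odd, the spin$^c$ structures on a rational homology sphere $Y(c)$ are equally distributed among the values of $u$. So \eqref{chain}, Lemma \ref{action} and Lemma \ref{free}(b) hold for each $u$ separately. Write $\ex=\ex_0+\ex_*$ for the contributions of $u=0$ and $u\neq0$.

We first show that $\ex_*(Y)$ \emph{is a multiple of} $4p$. Identify spin$^c$ structures with $H_1(Y)$ by means of $c_1$. By \S\ref{homology} and \eqref{order}, each class is uniquely of the form $y_0^ab_0^{a'}\lambda^{a''}$ with $0\leq a,a',a''<p$, where we omit the index $h$. It has $u\neq0$ exactly when $a\neq0$. The deck transformation $y_i\mapsto y_{i+1}$ multiplies this class by $b_0^a\lambda^{a'}$. So the deck group $\Z/p$ preserves $u$ and acts freely where $u\neq0$. Conjugation exchanges $u$ and $-u$, and each spin$^c$ structure contributes an even number. This gives the divisibility.

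It now suffices to prove
\begin{equation}\label{bound}
\ex_0(Y)=0,\qquad \ex_*(Y)\leq4(p-1).
\end{equation}
Each square $e$ fails to be adjacent to exactly two others, $e'$ and $e''$, and these are adjacent to each other. Write $Y(a,a',a'')$ for the manifold with these weights on $e,e',e''$ and weight zero elsewhere.

By Table \ref{pieces}, $Y(\infty,\infty,0)$ is the double of the trefoil exterior, which is the zero surgery on the square knot. The knot Floer complex of the square knot is the sum of a single generator and two unit squares, centered in Alexander gradings $\pm1$. By the surgery formula \cite{OSi}, $\HF$ of the zero surgery has dimension $2$ in each of the spin$^c$ structures with $c_1=0,\pm2$, and vanishes otherwise. So it has dimension $2$ for $u=0$ and total dimension $4$ for $u\neq0$. Since $Y(\infty,\infty,\infty)=\#^2S^1\times S^2$ by Lemma \ref{structure}(c), Lemma \ref{action} gives the same dimensions for $Y(\infty,\infty,1)$.

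In this last triad, \eqref{sandwich} shows that the $u=0$ summand for one of the two manifolds surjects onto $\im A$, while that for the other contains $\HF(\#^2S^1\times S^2)/\im A$. The second generator of $H_1(\#^2S^1\times S^2)$ acts non-trivially on both of these spaces. Hence, for both $Y(\infty,\infty,0)$ and $Y(\infty,\infty,1)$, the generator of $H_1/\mathrm{Tors}$ acts non-trivially on the two-dimensional summand $u=0$, so its kernel there equals its image.

Now apply Lemma \ref{action} with $Z=Y(\infty,\infty,a'')$, where $a''\in\{0,1\}$. Passing from $Y(\infty,0,a'')$ to $Y(\infty,1,a'')$ preserves $\ex_0$ and increases $\ex_*$ by at most $4$. The same holds with $e'$ and $e''$ exchanged. By Lemma \ref{free}, we conclude that $\ex_0(Y_i')=0$, and that $\ex_*(Y_i')$ is at most four times the number of squares after $e_i$ that are not adjacent to it.

There are $p$ non-adjacent pairs in all. Choose the order so that $\{e_{p-1},e_p\}$ is one of them. Then $\ex(Y_{p-1})=0$ by Lemma \ref{graph}(c), and \eqref{chain} gives \eqref{bound}. This completes the proof of Claim \ref{positive}.

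\section{A trace formula for the torsion}\label{trace}

From now on $p\geq4$ and $0<q<p/2$, and we assume that all coefficients of the Turaev torsion $\tau$ of $N$ are $0$ or $1$. We refer to \cite{Tur} for the basic properties of torsion. We write $\doteq$ for equality up to multiplication by $\pm H$. We grade $H$ so that $\prod_hy_{h,0}^{-1}$ has degree one, and expand $\tau$ in increasing degree.

The torsion of $Y_0(1,\dots,1)=S^1\times S^2\,\#\,(\#^dL(p,1))$ vanishes at characters that are non-trivial on the torsion subgroup. At the others it is $p^d/(1-t)^2$. By the surgery formula for torsion, the image of $\tau$ modulo $\lambda=1$ is the sum of all torsion elements times $(1-t^p)/(1-t)^2$. As the coefficients of $\tau$ are $0$ or $1$, its homogeneous parts $\tau=\tau_1+\tau_2+\cdots$ have the following property:
\begin{equation}\label{cosets}
\text{for $\kappa\leq p$, the sum $\tau_\kappa$ contains exactly $\kappa$ elements of each coset of $\langle\lambda\rangle$ in its degree.}
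\end{equation}

\subsection{The second term.}
Consider $p$-periodic sequences $U=(U_i)$ with values in $\Z[\lambda]/(\lambda^p-1)$, and let $(\rho U)_i=U_{i+1}$. For an interval $[a,b]$ of \emph{size} $j=b-a$, with $0<j<p$, define
\[
(D_{a,b}U)_i=\lambda^jU_i+(1-\lambda^{b-i})U_a+(\lambda^{b-i}-\lambda^j)U_b\qquad(a\leq i\leq b),
\]
leaving the other entries unchanged. This is the Burau matrix of a Dehn twist. It does not change $U_a$ or $U_b$, and it fixes the sequences $(1)$ and $(\lambda^{-i})$. Consequently the operators of nested intervals commute. Put
\[
B_\sigma=\prod_{a+b=\sigma,\ 0<b-a<p}D_{a,b},\qquad F(\Pi)=1+\lambda^{-q}-\tr(\rho^q\Pi).
\]

\begin{prop}\label{twoterms}
For all integers $\sigma_1,\dots,\sigma_d$, the element $F(B_{\sigma_1}\cdots B_{\sigma_d})$ of $\Z[\lambda]/(\lambda^p-1)$ is a sum of two powers of $\lambda$.
\end{prop}

\begin{proof}
Work over $R=\Z[H][(\lambda-1)^{-1}]$ with the complex \eqref{faces}. Write the values of a twisted $1$-cochain as $y_{h,i}Z_{h,i}$ on $y_{h,i}$ and $L_h$ on $\ell_h$. By Fox calculus, its coboundary on the face $(h,i)$ is
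\[
\ell_h(Q_{h-1}Z_{h-1})_i-y_{h,i}(Z_{h,i+1}-Z_{h,i})-L_h,\qquad\text{where }(Q_hZ)_i=Z_{i+1}-b_{h,i}^{-1}Z_i.
\]
Add the $d$ linear forms $(Q_hZ_h)_0-(Q_hZ_h)_{-1}$ to obtain a square system. The coboundary of the vertex $v_h$ contributes $1$ to $Z_{h-1,i}$ and $-y_{h,i}^{-1}$ to $Z_{h,i}$. So the added forms pair with the vertices by a monomial matrix with entries $\doteq\lambda-1$. Hence the determinant of the system is $\doteq(\lambda-1)^d\tau$.

Eliminating the $L_h$ amounts to working modulo constant sequences. The system then becomes block cyclic. Its $h$-th diagonal block has determinant $\doteq(\lambda-1)P_h$, where $P_h=\sum_iy_{h,i}^{-1}$. Inverting this block means solving $y_{h,i}(Z_{i+1}-Z_i)=U_i$ modulo constants, with the added form equal to zero. The solution satisfies
\begin{equation}\label{solve}
W_i:=P_h(Z_{i+1}-Z_i)=\sum_{s\in\Z/p}(y_{h,i}y_{h,s})^{-1}(U_i-U_s).
\end{equation}
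Set $K_hU=P_hQ_hZ$. Expanding the determinant by degree gives
\begin{equation}\label{expansion}
\tau\doteq\prod_hP_h-\Big(\prod_h\ell_h\Big)\tr(\rho^qK_{d-1}\cdots K_0)+\text{terms of higher degree}.
\end{equation}
These two terms involve only the adjugates of the diagonal blocks, so $P_h$ need not be invertible. Each $K_h$ annihilates $(\lambda^{-i})$. The trace may therefore be taken on $\mathcal V=R^p/\langle(1),(\lambda^{-i})\rangle$.

The operator $(\nabla U)_i=U_{i+1}-(1+\lambda^{-1})U_i+\lambda^{-1}U_{i-1}$ is well defined and injective on $\mathcal V$, and
\[
(\nabla K_hU)_i=W_{i+1}-\lambda^{-1}W_i-b_h^{-1}(\lambda^{-i-1}W_i-\lambda^{-i}W_{i-1}).
\]
Substitute \eqref{quadratic} and \eqref{solve}, and collect powers of $b_h$. With $i'=\sigma-i$, the coefficient of $y_{h,0}^{-2}b_h^{-\sigma-1}$ is
\begin{equation}\label{bracket}
\lambda^{-\binom{i+1}2-\binom{i'}2}\Big[U_{i+1}-\lambda^{-1}U_i-(1-\lambda^{-1})U_{i'}-\lambda^{i-i'-1}(U_i-U_{i-1})\Big].
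\end{equation}
The bracket equals $(\nabla D_{i',i}U)_i$ if $0<i-i'<p$. It equals $\lambda^{i-i'}(\nabla D_{i,i'}U)_i$ if $0<i'-i<p$, and $(\nabla U)_i$ if $i\equiv i'$. In $(\nabla B_\sigma U)_i$, the smaller intervals have no effect, and each larger interval of size $j$ contributes a factor $\lambda^j$. The prefactor in \eqref{bracket} changes in the same way: passing from $(i',i)$ to $(i'-1,i+1)$ divides it by $\lambda^{i-i'+2}$, and exchanging $i$ with $i'$ multiplies it by $\lambda^{i-i'}$. So \eqref{bracket} is $(\nabla B_\sigma U)_i$ times a power of $\lambda$ that does not depend on $i$. That is, on $\mathcal V$,
\[
K_h=y_{h,0}^{-2}\sum_{\sigma\bmod p}\lambda^{n_\sigma}b_h^{-\sigma-1}B_\sigma\qquad\text{for some integers }n_\sigma.
\]

Different sequences $(\sigma_1,\dots,\sigma_d)$ modulo $p$ contribute to different cosets of $\langle\lambda\rangle$ in \eqref{expansion}. The trace of $\rho^q\Pi$ on $\mathcal V$ is $-F(\Pi)$. Comparing $\tau_1$ with $\prod P_h$ shows that the sign in \eqref{expansion} is positive. By \eqref{cosets}, $F(B_{\sigma_1}\cdots B_{\sigma_d})$ is a sum of two powers of $\lambda$ modulo $1+\lambda+\dots+\lambda^{p-1}$. Both take the value $2$ at $\lambda=1$, so they are equal.
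\end{proof}

\subsection{Evaluation of the traces.}
Write $[e]_j=1+\lambda^j+\dots+\lambda^{(e-1)j}$.

\begin{lemma}\label{evaluate}
Let $\Pi=B_\sigma^{e+f}B_{\sigma+1}^g$, with $e,f,g\geq0$. Let $j_1\geq\dots\geq j_r$ be those sizes of its factors $D_{a,b}$ which lie in $[q,p-q]$, listed with multiplicity, and let $E_t=j_1+\dots+j_t$. Up to a power of $\lambda$,
\begin{equation}\label{nested}
F(\Pi)=1+\lambda^{-q}+\sum_{t=1}^r(\lambda^{E_t-q}-\lambda^{E_{t-1}}).
\end{equation}
Up to the same power, $F(B_\sigma^eB_{\sigma+2}^fB_{\sigma+1}^g)$ and $F(B_{\sigma+2}^fB_\sigma^eB_{\sigma+1}^g)$ are obtained from \eqref{nested} by adding, respectively,
\begin{align}
(1-\lambda)(1-\lambda^{-q-1})&\sum_{q<j<p-q}\lambda^{E(j)+j}[e]_j[f]_j,\label{plus}\\
-(1-\lambda^{-1})(1-\lambda^{1-q})&\sum_{q\leq j\leq p-q}\lambda^{E(j)+j}[e]_j[f]_j.\label{minus}
\end{align}
Here $j\equiv\sigma\pmod2$, and $E(j)$ is the sum of the $j_t$ greater than $j$.
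\end{lemma}

In \eqref{nested} we may omit the sizes $q$ and $p-q$ from the list, since this only changes the result by a power of $\lambda$.

\begin{proof}
The intervals in $\Pi$ are nested, and we apply the smallest first. The off-diagonal part of $\Pi$ is then the sum of those of its factors, each multiplied by $\lambda$ to the total size of the factors applied later. The trace of $\rho^q\Pi$ is the sum of the entries in the positions $(i+q,i)$. For $D_{a,b}$ of size $j$, column $a$ contributes $1-\lambda^{j-q}$ if $j\geq q$, and column $b$ contributes $\lambda^{-q}-\lambda^j$ if $j>p-q$. In the latter case the total is $(1+\lambda^{-q})(1-\lambda^j)$, so that this factor only multiplies $F$ by $\lambda^j$. This gives \eqref{nested}.

In the other two words, each $D^{e+f}$ with $D=D_{a,b}$ and $a+b=\sigma$ is replaced by $D^eD'^f$ or $D'^fD^e$, where $D'=D_{a+1,b+1}$. All other intervals are nested with both of these. Since $D^e=1+[e]_j(D-1)$, and likewise for $D'$, it suffices to find the additional entries when $e=f=1$. For $DD'$ they are
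\[
(\lambda^{b-i}-\lambda^j)\big[(1-\lambda)U_{a+1}+(\lambda^j-1)U_b+(\lambda-\lambda^j)U_{b+1}\big],\qquad a\leq i\leq b.
\]
They contribute $-\lambda^j(1-\lambda)(1-\lambda^{-q-1})$ to the trace if $q<j<p-q$. There is no contribution if $j\leq q$, and the three columns cancel if $j\geq p-q$. For $D'D$ the additional entries are
\[
(1-\lambda^{b+1-i})\big[(1-\lambda^{j-1})U_a+(\lambda^j-1)U_{a+1}+(\lambda^{j-1}-\lambda^j)U_b\big],\qquad a+1\leq i\leq b+1.
\]
They contribute $\lambda^j(1-\lambda^{-1})(1-\lambda^{1-q})$ if $q\leq j\leq p-q$, and zero otherwise.
\end{proof}

\section{Proof of Claim \ref{negative}}\label{nonL}

For $p$ odd and $G=\sum a_i\lambda^i$ with $\sum a_i=2$, define the \emph{center} and the \emph{third moment}
\[
z=\tfrac12\sum a_ii\in\Z/p,\qquad \mathfrak m(G)=\sum a_i(i-z)^3\in\Z/p.
\]
If $G$ is a sum of two powers of $\lambda$, then $\mathfrak m(G)=0$.

\subsection{The case $p$ even.}\label{even}
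Here $q$ is odd. Take $\Pi=B_0^d$ and $\lambda=-1$ in \eqref{nested}. There are $r=d(p-2q)/2$ sizes, all even, so $|F|=2r$. By Proposition \ref{twoterms}, $r=1$. Thus $d=1$ and $(p,q)=(4m,2m-1)$. The cases $m=1,2$ are in our list, and we must exclude $m\geq3$.

When $d=1$, omit the index $h$ and replace $q$ by $-q$ in \eqref{faces}. Deleting the column of $\ell=\lambda^{-q}$ from the Fox matrix gives $(\ell-1)\tau\doteq\Delta$, where $\Delta$ is the determinant of the linear forms
\begin{equation}\label{rows}
b_iX_i-X_{i+1}+y_{i-q}^{-1}(X_{i-q+1}-X_{i-q}),\qquad i\in\Z/p,\quad b_i=y_{i+1}/y_i.
\end{equation}
Put $\xi=e^{\pi \sqrt{-1}/4}$. Consider the character $\chi$ with $\chi(y_i^{-1})=\xi t$ for $i$ even and $\chi(y_i^{-1})=\xi^{-1}t$ for $i$ odd. Then $\chi(b_0)=\sqrt{-1}$ and $\chi(\lambda)=-1$. The matrix now commutes with the shift by two. On the eigenspace of that shift with eigenvalue $\omega$, where $\omega^{2m}=1$, it is a $2\times2$ matrix with determinant
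\[
(1-\omega)(1-\omega t^2)-2\sqrt2\,\omega^{m+1}t.
\]
So $\chi(\Delta)$ is a non-zero constant times
\[
t\prod_{\omega\neq1}(1-\gamma_\omega t-\omega t^2),\qquad \gamma_\omega=\frac{2\sqrt2\,\omega^{m+1}}{1-\omega}.
\]
The standard sums over roots of unity give $\sum\gamma_\omega=\sqrt2$ and $\sum\gamma_\omega^2=-\frac23(2m-1)(2m-5)$. Taking the coefficient of $t^2$ in the product, we find for $|t|=1$ and $m\geq 3$ that
\[
\frac{|\chi(\tau_3)|}{|\chi(\tau_1)|}=2+\frac{(2m-1)(2m-5)}3>3.
\]
On the other hand, $|\chi(\tau_1)|=|\sum\chi(y_i^{-1})|=2\sqrt2\,m$ by \eqref{expansion}. Up to a common factor of modulus one, $\chi$ is real on $2m$ of the cosets of $\langle\lambda\rangle$ in a given degree, and imaginary on the other $2m$. So \eqref{cosets} gives $|\chi(\tau_3)|\leq6\sqrt2\,m$, a contradiction.

\subsection{The case $p$ odd and $d\geq2$.}
We show that this case does not occur. Write $p-2q=2w-1$, take $\sigma\equiv q\pmod 2$, and let $e+f+g=d$. By Proposition \ref{twoterms}, the three elements in Lemma \ref{evaluate} all have third moment zero.

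The sizes in \eqref{nested} are $q+i$ for $0\leq i<2w$. Their multiplicities are $n_i=e+f$ for $i$ even and $n_i=g$ for $i$ odd. Thus $r=dw$, and the center of \eqref{nested} is $z=(E_r-q(r+1))/2$. Adding $\lambda^s(1-\lambda^a)(1-\lambda^b)$ preserves the center and adds $6ab(s+(a+b)/2-z)$ to the third moment. In \eqref{plus} and \eqref{minus}, the size $j=q+i$ gives $ef$ such terms, on which $s+(a+b)/2-z$ has the average value
\[
z_i=\frac12\sum_{i'}\operatorname{sgn}(i'-i)\,n_{i'}(q+i')+\frac{qdw}2.
\]
Summing, we get
\[
\sum_{i\text{ even}}z_i=\frac{d(w^3-w)}6+\frac{gw(q+w)}2+\frac{qdw^2}2,\qquad z_0=\frac{(q+w)(d(w-1)+g)}2+\frac{qdw}2.
\]
The term $i=0$ occurs in \eqref{minus} but not in \eqref{plus}. Hence $6ef(q-1)\sum z_i$ and $6ef(q+1)(\sum z_i-z_0)$ both vanish modulo $p$. Substituting $w\equiv\frac12-q$, we obtain, for both choices of sign,
\begin{equation}\label{congruence}
ef\,(q\pm1)(2q\pm1)\big(d(8q^2\pm2q+3)-6g\big)\equiv0\pmod p.
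\end{equation}

If $d\geq3$, compare $(e,f,g)=(1,1,d-2)$ with $(1,2,d-3)$. This gives $6(q\pm1)(2q\pm1)\equiv0$, so $36q\equiv0$ and $p=9$. If $d=2$, take $(e,f,g)=(1,1,0)$. The difference and the sum of the two congruences give
\[
28q^2+11\equiv0,\qquad16q^4+20q^2+3\equiv0.
\]
Multiplying the second by $49$ and using the first shows that $p$ divides $117$. If $p=13$, then $q=1$. So either $3$ divides $p$ or $(p,q,d)=(13,1,2)$. If $3$ divides $p$, then $p-2q\neq3$ because $q$ is coprime to $p$. This leaves three cases.

\smallskip
\emph{Suppose $(p,q,d)=(13,1,2)$.} For $B_1^2$, omitting the size $1$, the $E_t$ are $0,11,9,5,1,8,2,7,12,2,5$ modulo $13$. The coefficient of $\lambda^9$ in \eqref{nested} is $-1$, contradicting Proposition \ref{twoterms}.

\smallskip
\emph{Suppose $p-2q=1$.} With $e=f=1$, the sum of \eqref{nested} and \eqref{minus} is a power of $\lambda$ times $\lambda^{-q}+\lambda^{q-1}+\lambda-\lambda^q$. Since $p\geq5$, the negative term does not cancel, and we have a contradiction again.

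\smallskip
\emph{Suppose $3\mid p$ and $p-2q\geq5$.} Specialize $\lambda$ so that $\zeta=\lambda^{-q}=e^{2\pi\sqrt{-1}/3}$. Take $\Pi=B_\sigma^d$, where $\sigma$ now has the parity of the largest multiple of $3$ below $p-q$, and omit the size $p-q$. The sizes come in runs of length $d$, with residues $0,1,2,0,\dots$ modulo $3$. At the start of each run of residue $0$ we have $3\mid E_t$. Such a run contributes $d(\zeta-1)=\sqrt{-3}\,d(1+\zeta)$ to \eqref{nested}. A run of residue $q$ contributes zero. A run of residue $-q$ contributes $(1+\zeta)(\zeta^d-1)$ or $(1+\zeta)(1-\zeta^{-d})$. There is at least one run of residue $0$, and there are no more of residue $-q$ than of residue $0$. Since $|1+\zeta|=1$,
\[
|F|\geq\operatorname{Im}\frac F{1+\zeta}\geq\sqrt3\Big(d-\frac12\Big)>2.
\]
This also contradicts Proposition \ref{twoterms}.

\subsection{The case $p$ odd and $d=1$.}
Write $p-2q=2m+1$. We first show that $m\leq1$, so suppose $m\geq2$. Choose $\sigma$ so that the sizes in \eqref{nested} are $p-q-1,p-q-3,\dots,q+2$. Let $x$ be the generator of $\langle\lambda\rangle$ with $x^2=\lambda^{-1}$, and put $T_j=j(j+1)/2$. Then $2E_t\equiv T_m-T_{m-2t}\pmod p$. Since $T_{-1-j}=T_j$, formula \eqref{nested} becomes, up to a power of $x$,
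\begin{equation}\label{triangular}
F=x^{-2m-1}\sum_{j=0}^mx^{T_j}-\sum_{j=0}^{m-2}x^{T_j}.
\end{equation}

Suppose that $p$ is prime, so that $p\geq7$. Computing moments with respect to $x$, the center is $-(m^2+3m+1)/2$, and
\begin{align*}
8\,\mathfrak m(F)&=\sum_{j=0}^m(j^2+j+m^2-m-1)^3-\sum_{j=0}^{m-2}(j^2+j+m^2+3m+1)^3\\
&=-\tfrac85(2m+1)^2(m-1)m(m+1)(m+2).
\end{align*}
This is non-zero modulo $p$ because $2\leq m\leq(p-3)/2$, a contradiction.

Suppose that $p$ is composite, with smallest prime factor $p_0$. Let $G=\sum_{j=0}^mx^{T_j}$. Then $(x^{-2m-1}-1)G=F-x^{T_{m-1}}-x^{T_m}$, and $F$ is a sum of two monomials. As $2m+1$ is coprime to $p_0$, the coefficients of $G$ modulo $x^{p_0}-1$ differ from one another by at most $2$. Some residue modulo $p_0$ is not triangular, so all these coefficients are at most $2$. Since $T_0\equiv T_{p_0-1}\equiv T_{p_0}$, this forces $m<p_0$. The exponents in \eqref{triangular} then lie in an interval of length $T_m+2<p_0^2\leq p$. The largest of them, $T_{m-2}$, occurs only once, with coefficient $-1$. This is again a contradiction.

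Therefore $2q\equiv\pm1$ or $\pm3$ modulo $p$. By the hypothesis on the other branch curve, the same holds for $2q^{-1}$. Multiplying, we get $4\equiv\pm1,\pm3$ or $\pm9$, so $p\in\{5,7,13\}$. The pairs with $p=5$ are in our list. For $p=7$ we get $q=2,3$, which are also in the list. For $p=13$ we get $q=5$.

\subsection{The manifold $M(13,5)$.}
We exclude this last case using the part of degree four of the determinant $\Delta$ of \eqref{rows}. It equals $\sum_I\Delta_I$, where $I$ runs over the four-element subsets of $\Z/13$. In $\Delta_I$, row $e+5$ is $y_e^{-1}(X_{e+1}-X_e)$ for $e\in I$, and row $i$ is $b_iX_i-X_{i+1}$ for $i\notin I+5$.

Each row is supported on an edge $\{i,i+1\}$ of a $13$-cycle. This edge is used twice if $i\in I^\circ=I\setminus(I+5)$, is unused if $i\in(I+5)\setminus I$, and is otherwise used once. The unused edges cut the matrix into blocks. So $\Delta_I=0$ unless doubled and unused edges alternate. Equivalently, $w(i)=|I\cap(i-5,i]|$ must take only the values $1$ and $2$. This means that the gaps of $I$ are at most $5$, and that any two consecutive gaps add up to at least $5$. Up to translation there are twelve such sets, listed in Table \ref{thirteen}.

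For these sets, a doubled edge $e$ contributes $y_e^{-1}(b_e-1)$. An edge $i$ used once contributes its entry in column $i$ if $w(i)=1$, and in column $i+1$ if $w(i)=2$. Let $\nu$ be the number of gaps smaller than $5$. Lifted to a periodic permutation of $\Z$, this matching of rows with columns has $16-\nu$ inversions and total displacement $-13$ per period. Using $\prod_ib_i^{2-w(i)}=\prod_{e\in I}y_e/y_{e+5}$, we get, up to a sign independent of $I$,
\[
\Delta_I=\varepsilon_I\prod_{e\in I}y_{j(e)}^{-1}\prod_{e\in I^\circ}(1-b_e),\qquad \varepsilon_I=(-1)^{\nu+|I^\circ|},\qquad j(e)=e+7-w(e+5).
\]

By \eqref{quadratic}, a monomial $\prod y_j^{-a_j}$ of degree four is determined by the two residues $\sigma=\sum a_jj$ and $\Omega=4\sum a_jj^2-\sigma^2$ modulo $13$. Translation adds $4$ to $\sigma$ and preserves $\Omega$. So each term of each of our twelve $\Delta_I$ has exactly one translate with $\sigma=0$. The term indexed by a subset $C\subset I^\circ$ has sign $\varepsilon_I(-1)^{|C|}$ and
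\[
\Omega=\Omega_I+\sum_{e\in C}\delta_e-|C|^2,
\]
where $\sigma_I=\sum_{e\in I}j(e)$, $\Omega_I=4\sum_{e\in I}j(e)^2-\sigma_I^2$ and $\delta_e=2\sigma_I-8e-4$.

\begin{table}[ht]
\begin{tabular}{|l|l|c|c|l|c|}
\hline
$I$ & $I^\circ$ & $\varepsilon_I$ & $\Omega_I$ & $\delta_e$ for $e\in I^\circ$ & Signed count with $\Omega=6$\\ \hline\hline
$0,5,7,12$ & $0,7$ & $+$ & $10$ & $1,10$ & $-1$\\
$0,5,6,10$ & $0,6$ & $-$ & $0$ & $6,10$ & $0$\\
$0,5,8,12$ & $8,12$ & $-$ & $10$ & $2,9$ & $0$\\
$0,5,7,11$ & $0,7,11$ & $+$ & $4$ & $12,8,2$ & $0$\\
$0,5,7,10$ & $0,7$ & $-$ & $11$ & $8,4$ & $-1$\\
$0,5,8,10$ & $8$ & $+$ & $11$ & $9$ & $-1$\\
$0,5,8,11$ & $8,11$ & $-$ & $4$ & $0,2$ & $0$\\
$0,4,8,12$ & $8,12$ & $+$ & $0$ & $11,5$ & $0$\\
$0,4,8,11$ & $4,8,11$ & $-$ & $0$ & $4,11,0$ & $1$\\
$0,4,8,10$ & $4,8,10$ & $-$ & $11$ & $2,9,6$ & $2$\\
$0,4,7,11$ & $0,4,7,11$ & $+$ & $0$ & $10,4,6,0$ & $2$\\
$0,4,7,10$ & $0,4,7,10$ & $+$ & $11$ & $8,2,4,6$ & $1$\\ \hline
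\end{tabular}
\medskip
\caption{The terms of degree four for $M(13,5)$.}\label{thirteen}
\end{table}

The last column of Table \ref{thirteen} adds up to $3$, so $\Delta$ has a coefficient $\pm3$. But every coefficient of $\Delta\doteq(\ell-1)\tau$ is $0$ or $\pm1$. This contradiction completes the proof of Claim \ref{negative}.

\begin{thebibliography}{KMOS}

\bibitem[Ago]{Ago} I. Agol, \emph{Chainmail links and $L$-spaces}, arXiv:2306.10918.

\bibitem[BGW]{BGW} S. Boyer, C. Gordon and L. Watson, \emph{On $L$-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem[Fix]{Fix} \emph{Fixed points of spherical $L$-space braids}, preprint, arXiv:2612.25032.

\bibitem[HKM]{HKM} H. Helling, A. C. Kim and J. Mennicke, \emph{Some honey-combs in hyperbolic $3$-space}, Comm. Algebra 23 (1995).

\bibitem[IT]{IT} A. Issa and H. Turner, \emph{Links all of whose cyclic branched covers are $L$-spaces}, arXiv:2008.06127.

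\bibitem[Jac]{Jac} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series 43, 1980.

\bibitem[KMOS]{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007).

\bibitem[KLT]{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. Taubes, \emph{$\mathrm{HF}=\mathrm{HM}$, I--V}, Geom. Topol. 24 (2020).

\bibitem[LL1]{LL} F. Lin and M. Lipnowski, \emph{Monopole Floer homology, eigenform multiplicities and the Seifert-Weber dodecahedral space}, arXiv:2003.11165.

\bibitem[LL2]{LL2} F. Lin and M. Lipnowski, \emph{Closed geodesics and Fr\o yshov invariants of hyperbolic three-manifolds}, J. Eur. Math. Soc. 27 (2025).

\bibitem[LS]{LS} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath-Szab\'o invariants and tight contact three-manifolds, III}, J. Symplectic Geom. 5 (2007).

\bibitem[MV]{MV} M. Mulazzani and A. Vesnin, \emph{The many faces of cyclic branched coverings of $2$-bridge knots and links}, arXiv:math/0106164.

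\bibitem[NV]{NV} Y. Ni and F. Vafaee, \emph{Null surgery on knots in $L$-spaces}, arXiv:1608.07050.

\bibitem[OS1]{OSp} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).

\bibitem[OS2]{OSd} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem[OS3]{OSt} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

\bibitem[OS4]{OSi} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008).

\bibitem[Pet]{Pet} T. Peters, \emph{On $L$-spaces and non left-orderable $3$-manifold groups}, arXiv:0903.4495.

\bibitem[RR]{RR} J. Rasmussen and S. D. Rasmussen, \emph{Floer simple manifolds and $L$-space intervals}, Adv. Math. 322 (2017).

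\bibitem[Tur]{Tur} V. Turaev, \emph{Torsions of $3$-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\bibitem[WS]{WS} C. Weber and H. Seifert, \emph{Die beiden Dodekaederr\"aume}, Math. Z. 37 (1933).

\end{thebibliography}

\end{document}
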